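\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\RT}{\textnormal{RT}}
\newcommand{\Tar}{\textnormal{Tar}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Prov}{\textnormal{Pr}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\Comp}{\textnormal{Comp}}
\newcommand{\ACA}{\textnormal{ACA}}
\newcommand{\WKL}{\textnormal{WKL}}
\newcommand{\IS}{\textnormal{I}\Sigma}
\newcommand{\Lang}{\mathcal{L}}
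\newcommand{\num}[1]{\underline{#1}}

\title{Notes on transfinite hierarchies of compositional truth without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the strength of Tarski's hierarchy of compositional truth predicates when induction is assumed for arithmetical formulae only. The hierarchy of length $\alpha$ is conservative over Peano Arithmetic exactly when $\alpha \leq \omega$, and it proves full induction for its own language exactly when $\alpha$ is a multiple of $\omega^2$. In the remaining cases we axiomatise its arithmetical consequences by iterated reflection. We also show that the hierarchy along an arbitrary definable linear order is conservative if and only if Peano Arithmetic proves that order to be finite.
\end{abstract}

\section{Introduction}

Our subject is Tarski's hierarchy of truth predicates over Peano Arithmetic ($\PA$), taken without induction for the new predicates. As usual, $Th_1$ is called \df{conservative} over $Th_2$ when every theorem of $Th_1$ in the language of $Th_2$ is a theorem of $Th_2$. A single compositional truth predicate is conservative over $\PA$ if it is kept out of the induction scheme, and it proves the consistency of $\PA$ if it is let in. This contrast has shaped the debate on deflationism. Shapiro \cite{shapiro} and Ketland \cite{ketland} argued that a notion of truth which yields new arithmetical theorems cannot be insubstantial. Field \cite{field} replied that the new theorems are due to induction and not to the axioms specific to truth.

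The reply suggests a mathematical question: how strong can a theory be whose only new axioms are Tarski's clauses? The natural test case is the hierarchy in which each level is a truth predicate for the levels below it. With induction, this hierarchy reaches the strength of predicative analysis. Without induction, its finite levels are known to be conservative. We settle the transfinite case. Conservativeness fails at the first infinite level, and at every multiple of $\omega^2$ the omitted induction axioms turn out to be theorems.

We begin with notation. For the coding of syntax see \cite{kaye}.

\begin{convention} \
\begin{itemize}
\item The arithmetical language has the symbols $0,S,+,\times$. The primitive logical symbols are $\neg,\vee,\exists$. Proofs are written in a Hilbert calculus with finitely many schemes.
\item The coded syntax contains a unary predicate symbol $T_\beta$ for every number $\beta$. Expressions are identified with their codes.
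\item The numeral of $x$ is $\num{x}$. The letters $s,t$ range over closed terms, and $t^\circ$ is the value of $t$. Writing $\phi(v)$ indicates that no variable other than $v$ is free in $\phi$.
\item The formula $x \in y$ says that $x$ belongs to the finite set coded by $y$. The provability predicate and the consistency statement of a theory $Th$ are $\Prov_{Th}$ and $\Con(Th)$.
\end{itemize}
\end{convention}

\begin{convention} \
\begin{itemize}
\item An \df{order} $(\Lambda,\prec)$ is a pair of arithmetical formulae which, provably in $\PA$, define a set and a strict linear ordering of it. Its elements are called \df{levels}. We put $\Lambda_\beta = \{\gamma \in \Lambda \mid \gamma \prec \beta\}$.
\item The language $\Lang_\Lambda$ is the arithmetical language together with the symbols $T_\beta$ for $\beta \in \Lambda$. The formula $\Sent_\Lambda(x)$ says that $x$ is a sentence of $\Lang_\Lambda$. For $\Lambda_\beta$ we write $\Lang_{<\beta}$ and $\Sent_{<\beta}$.
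\item When speaking of ordinals, we fix a sufficiently long primitive recursive well-ordering and identify ordinals with their notations. We assume that $\PA$ proves the ordering to be linear. We also assume that it proves, for each $\alpha$ and each limit $\lambda$, that $\Lambda_0$ is empty, that $\alpha$ is the largest element of $\Lambda_{\alpha+1}$, and that $\Lambda_\lambda$ has no largest element. The usual notation systems have these properties. No transfinite induction is assumed.
\end{itemize}
\end{convention}

\begin{definition} \label{def_tar}
Let $\Lambda$ be an order and let $T$ be a new unary predicate. By $\Tar(\Lambda)$ we denote the conjunction of the following axioms, in which $\phi,\psi$ range over expressions of $\Lang_\Lambda$ and are sentences in (3) and (4).
\begin{enumerate}
\item $\forall x \ \bigl(T(x) \rightarrow \Sent_\Lambda(x)\bigr)$.
\item $\forall s,t \ \bigl(T(s=t) \equiv s^\circ = t^\circ\bigr)$.
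\item $\forall \phi \ \bigl(T(\neg\phi) \equiv \neg T(\phi)\bigr)$.
\item $\forall \phi,\psi \ \bigl(T(\phi \vee \psi) \equiv T(\phi) \vee T(\psi)\bigr)$.
\item $\forall v,\phi(v) \ \bigl(T(\exists v \, \phi(v)) \equiv \exists x \ T(\phi(\num{x}))\bigr)$.
\item \df{Regularity}: $T(\phi(\bar s)) \equiv T(\phi(\bar t))$ whenever $\bar s,\bar t$ are sequences of closed terms with the same values, substituted for the free variables of $\phi$.
\item $\forall \beta \in \Lambda \ \forall t \ \bigl(T(T_\beta(t)) \equiv \Sent_{<\beta}(t^\circ) \wedge T(t^\circ)\bigr)$.
\end{enumerate}
The theory $\RT^-(\Lambda)$ is $\PA + \Tar(\Lambda)$. For the empty order it is called $\CT^-$.
\end{definition}

\begin{definition} \label{def_rt}
For an ordinal $\alpha>0$, the theory $\RT^-_{<\alpha}$ of \df{ramified truth} is formulated in $\Lang_{<\alpha}$. Its axioms are those of $\PA$, the sentence $\Tar(\Lambda_\beta)$ with $T_\beta$ in place of $T$ for each $\beta<\alpha$, and the \df{link axioms}
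\begin{displaymath}
\forall t \ \bigl(T_\beta(T_\gamma(t)) \equiv T_\gamma(t^\circ)\bigr) \qquad (\gamma<\beta<\alpha).
\end{displaymath}
The theory $\RT_{<\alpha}$ has in addition the induction axioms for all formulae of $\Lang_{<\alpha}$. The subscript ${\leq}\alpha$ abbreviates ${<}\alpha+1$.
\end{definition}

In the theories marked with a minus sign, no truth predicate occurs in any induction axiom.

\begin{remark} \label{rem_variants}
The textbook axioms for ramified truth \cite[Chapter 9]{halbach} are somewhat weaker than ours. They omit (1) and (6), use closed terms instead of numerals in (5), and constrain the truth of $T_\beta(t)$ only when $t^\circ$ is a sentence of $\Lang_{<\beta}$. Since they follow from our axioms, our conservativeness results apply to them. Remark \ref{rem_weak} shows that conservativeness also fails for them in the same cases as for ours.
\end{remark}

\section{Known Results on Conservativity of Tarskian Truth}

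The starting point is the case of one predicate, treated in \cite{kkl}, \cite{enayatvisser} and \cite{leigh}.

\begin{theorem}[Kotlarski--Krajewski--Lachlan, Enayat--Visser, Leigh]
$\CT^-$ is a conservative extension of $\PA$.
\end{theorem}

This can be iterated finitely often. The next result appears in \cite[Section 3.3.3]{elw} as a step towards the conservativeness of the induction-free Friedman--Sheard theory.

\begin{theorem}[Enayat--Łełyk--Wcisło] \label{th_elw}
$\RT^-_{<\omega}$ is a conservative extension of $\PA$.
\end{theorem}

With full induction the hierarchy is strong, and it is the usual yardstick for other theories of truth; see \cite{feferman} and \cite{halbach}.

\begin{theorem}[Feferman, Halbach] \label{th_yardstick}
The theories $\RT_{<\omega}$, $\RT_{<\varepsilon_0}$ and $\RT_{<\Gamma_0}$ have the same arithmetical consequences as, respectively, the Friedman--Sheard theory \textnormal{FS}, the Kripke--Feferman theory \textnormal{KF} (both with full induction), and ramified analysis below $\Gamma_0$.
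\end{theorem}

Much is known about what must be added to one predicate to make it nonconservative. Wcisło and Łełyk \cite{wcislolelyk} showed that $\Delta_0$-induction for $T$ is enough. The resulting theory is called $\CT_0$. By the work of Kotlarski \cite{kotlarski} and Łełyk \cite{lelyk}, its arithmetical consequences are those of $\omega$ times iterated uniform reflection over $\PA$. Enayat and Pakhomov \cite{enayatpakhomov} proved that $\CT_0$ follows from disjunctive correctness, which says that $T$ commutes with disjunctions of any finite length. Cieśliński, Łełyk and Wcisło \cite{clw} simplified the proof and showed that one half of this principle suffices. Recently the axiom that all propositional tautologies are true has been shown to be nonconservative as well \cite{ps}. Each of these results adds a principle to Tarski's clauses.

For transfinite hierarchies, Beklemishev and Pakhomov \cite{bp} work with uniform Tarski biconditionals. These are conservative at all levels, and strength is obtained by adding reflection principles. They explicitly set the compositional hierarchy aside. The earlier result closest to ours is the following form of Visser's theorem \cite{visser} on descending hierarchies, proved in \cite[Theorem 3.2]{enayatpakhomov} and used there to analyse disjunctive correctness.

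\begin{theorem}[Visser, Enayat--Pakhomov]
Extend Robinson's arithmetic by a nonempty, partially ordered sort of indices and a binary predicate $T_\beta(x)$. For each sentence $\phi$ add the axiom that, for all $\beta$, $T_\beta(\phi)$ is equivalent to $\phi$ with its index quantifiers restricted below $\beta$. This theory proves that there is a minimal index.
\end{theorem}

To our knowledge, it has remained open whether Theorem \ref{th_elw} extends past $\omega$, and what the strength of $\RT^-_{<\alpha}$ is if it does not. We answer both questions for all $\alpha$.

\section{The main result}

The answer is stated in terms of reflection principles.

\begin{definition}
Let $\lambda$ be a limit ordinal. Put $R^0_\lambda = \RT_{<\lambda}$, and let $R^{n+1}_\lambda$ be $\RT_{<\lambda}$ together with the sentences
\begin{displaymath}
\forall x,y \ \Bigl(\Prov_{R^n_\lambda}\bigl(\phi(\num{x},\num{y})\bigr) \rightarrow \phi(x,y)\Bigr)
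\end{displaymath}
for all formulae $\phi(x,y)$ of $\Lang_{<\lambda}$. These theories are presented uniformly in $n$, by the recursion theorem. Their union is $R^\omega_\lambda$.
\end{definition}

All these theories hold in the standard model with the standard Tarski hierarchy, so they are consistent. Using two variables in the scheme is only a convenience, since tuples can be coded.

\begin{theorem} \label{th_main}
Let $\alpha>0$ be an ordinal.
\begin{enumerate}
\item If $\alpha \leq \omega$, then $\RT^-_{<\alpha}$ is conservative over $\PA$.
\item If $\alpha$ is a multiple of $\omega^2$, then $\RT^-_{<\alpha}$ and $\RT_{<\alpha}$ have the same theorems.
\item Otherwise $\lambda<\alpha\leq\lambda+\omega$ for a unique limit ordinal $\lambda$. The $\Lang_{<\lambda}$-theorems of $\RT^-_{<\alpha}$ are then exactly the theorems of $R^\omega_\lambda$. Arithmetically, $\RT^-_{<\alpha}$ is strictly stronger than $\RT_{<\lambda}$ and strictly weaker than $\RT_{<\alpha}$.
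\end{enumerate}
In particular, $\RT^-_{<\alpha}$ is conservative over $\PA$ if and only if $\alpha\leq\omega$.
\end{theorem}

Part (1) is Theorem \ref{th_elw}, included for completeness. We first outline the argument for the other parts.

Its plan is taken from \cite{wcislolelyk}. There a possibly nonstandard formula $T_c(x)$, which is a partial truth predicate, is placed under the truth predicate to give $T'_c(x) = T(T_c(\num{x}))$. Every standard statement about $T'_c$ is equivalent to the truth of a single coded sentence. A weak form of induction for $T$ therefore gives \emph{full} induction for $T'_c$. The predicates $T'_c$ are compatible, and their union satisfies $\Delta_0$-induction and global reflection.

In a hierarchy the partial truth predicates come for free: they are the atomic formulae $T_\beta(x)$, where $\beta$ may be nonstandard. What is missing is the weak form of induction, which in \cite{wcislolelyk} is an axiom. We obtain it from the levels above $\beta$. One higher level can express the conjunction of any finite set of lower sentences, and with $c+1$ higher levels a Yablo-style argument gives induction up to $c$. Below a limit ordinal there are always enough levels, so the plan can be carried out. Two model constructions then show that nothing more is provable.

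\begin{definition}
In the language of $\RT^-(\Lambda)$, let $T'_\beta(x)$ be the formula $T(T_\beta(\num{x}))$. Here both $\beta$ and $x$ are variables.
\end{definition}

\begin{fact} \label{fact_restr}
$\RT^-(\Lambda)$ proves the following for all $\beta\in\Lambda$.
\begin{enumerate}
\item $T'_\beta(x) \equiv \Sent_{<\beta}(x)\wedge T(x)$.
\item $T'_\beta$ satisfies $\Tar(\Lambda_\beta)$.
\item $T'_\beta(T_\gamma(t)) \equiv T'_\gamma(t^\circ)$ for all $\gamma\prec\beta$.
\end{enumerate}
Consequently $\RT^-_{\leq\alpha}$ is the extension of $\RT^-(\Lambda_\alpha)$ by the definitions $T_\alpha := T$ and $T_\beta := T'_\beta$ for $\beta<\alpha$.
\end{fact}

\begin{proof}
The first claim is axiom (7) for $t=\num{x}$. The other two follow from it, because $\prec$ is transitive and $\Lang_{<\beta}$ is closed under subformulae and substitution of terms. Thus the defined predicates satisfy $\RT^-_{\leq\alpha}$. Conversely, the link axioms imply $T_\beta(x)\equiv T_\alpha(T_\beta(\num{x}))$.
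\end{proof}

We will pass between $\RT^-_{\leq\alpha}$ and $\RT^-(\Lambda_\alpha)$ without comment.

Let $\Phi$ be a standard formula of the arithmetical language extended by unary predicates $P_1,\ldots,P_k$, and let $\bar\beta=\beta_1,\ldots,\beta_k$. We write $\Phi[T_{\bar\beta}]$ for the \emph{coded} formula obtained by replacing each $P_i$ with the symbol $T_{\beta_i}$. We write $\Phi[T'_{\bar\beta}]$ for the \emph{actual} formula, with parameters $\bar\beta$, obtained by replacing $P_i$ with $T'_{\beta_i}$. The following is our counterpart of generalised commutativity from \cite{wcislolelyk}.

\begin{lemma}[Commutativity] \label{lem_comm}
For each such $\Phi(x_1,\ldots,x_n)$, the theory $\RT^-(\Lambda)$ proves that for all $\bar\beta\in\Lambda$ and all closed terms $t_1,\ldots,t_n$,
\begin{displaymath}
T\bigl(\Phi[T_{\bar\beta}](t_1,\ldots,t_n)\bigr) \equiv \Phi[T'_{\bar\beta}](t_1^\circ,\ldots,t_n^\circ).
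\end{displaymath}
\end{lemma}

\begin{proof}
We use external induction on $\Phi$. For a standard term $u(\bar x)$, $\PA$ proves that the value of $u(\bar t)$ is $u(\bar t^{\circ})$. The atomic cases therefore follow from axioms (2) and (7). The connectives are handled by (3) and (4). For $\Phi=\exists y\,\Psi(\bar x,y)$, use (5) and apply the induction hypothesis to the terms $\bar t,\num{y}$.
\end{proof}

The next lemma is the source of all induction in this paper. The sequence in its proof is a variant of the Yablo-style sequence in \cite[Section 3]{clw}, which simplifies the argument of \cite{enayatpakhomov}. Those papers assume that $T$ is correct on long disjunctions. Here the hierarchy makes that assumption unnecessary.

\begin{lemma}[Induction along a sequence] \label{lem_yablo}
$\RT^-(\Lambda)$ proves the following. Let $\beta_0\prec\cdots\prec\beta_c$ be a coded sequence of levels, and let $\phi_0,\ldots,\phi_c$ be a coded sequence of sentences of $\Lang_{<\beta_0}$. Suppose that for all $j\leq c$,
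\begin{equation} \label{eq_prog}
\bigl(\forall i<j \ T(\phi_i)\bigr) \rightarrow T(\phi_j). \tag{PROG}
\end{equation}
Then $T(\phi_j)$ holds for all $j\leq c$.
\end{lemma}

\begin{proof}
Define sentences $\chi_j,\psi_j$ for $j\leq c$ by primitive recursion. Let $e_j$ be the code of the set $\{\psi_i \mid i<j\}$, and put
\begin{displaymath}
\chi_j := \forall x\,\bigl(x\in\num{e_j}\rightarrow T_{\beta_j}(x)\bigr), \qquad \psi_j := (\chi_j\rightarrow\phi_j).
\end{displaymath}
This is a purely arithmetical construction. Every truth predicate occurring in $\psi_i$ has index at most $\beta_i$, so $\psi_i$ is a sentence of $\Lang_{<\beta_j}$ whenever $i<j$. By Lemma \ref{lem_comm} and Fact \ref{fact_restr}, for all $j\leq c$ we have
\begin{equation} \label{eq_conj}
T(\chi_j)\equiv\forall i<j \ T(\psi_i). \tag{CONJ}
\end{equation}

We claim that every $\psi_j$ is true. Fix $j$ and assume $T(\chi_j)$. We must show $T(\phi_j)$. Let $i<j$. By \eqref{eq_conj}, all $\psi_k$ with $k\leq i$ are true. In particular $\psi_i$ is true, and by \eqref{eq_conj} for $i$, so is $\chi_i$. Hence $T(\phi_i)$. As $i<j$ was arbitrary, \eqref{eq_prog} gives $T(\phi_j)$. This proves the claim, and no induction was used.

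By the claim and \eqref{eq_conj}, every $\chi_j$ is true. Since $\psi_j$ is true as well, we get $T(\phi_j)$.
\end{proof}

\begin{lemma}[Induction for $T'_\beta$] \label{lem_ind}
Let $\Phi(x,\bar y)$ be a formula of the arithmetical language extended by one predicate $P$. Then $\RT^-(\Lambda)$ proves that, for all $\bar y$ and $c$, if there is a coded sequence of levels $\beta\prec\beta_0\prec\cdots\prec\beta_c$, then
\begin{displaymath}
\Phi[T'_\beta](0,\bar y)\wedge\forall x\,\bigl(\Phi[T'_\beta](x,\bar y)\rightarrow\Phi[T'_\beta](Sx,\bar y)\bigr)\ \longrightarrow\ \Phi[T'_\beta](c,\bar y).
\end{displaymath}
\end{lemma}

\begin{proof}
For $j\leq c$, let $\phi_j$ be $\Phi[T_\beta]$ with the numerals of $j$ and $\bar y$ substituted for its variables. These are sentences of $\Lang_{<\beta_0}$. By Lemma \ref{lem_comm}, $T(\phi_j)$ is equivalent to $\Phi[T'_\beta](j,\bar y)$. The antecedent thus implies \eqref{eq_prog}, and Lemma \ref{lem_yablo} gives $T(\phi_c)$.
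\end{proof}

Before gluing the predicates $T'_\beta$ together, we recall the standard soundness argument.

\begin{fact} \label{fact_sound}
Suppose that, in a model of $\PA$, a set $V$ satisfies $\Tar(\Lambda)$ and induction holds for all formulae of the arithmetical language extended by $V$. Then $V$ is closed under first-order consequence in $\Lang_\Lambda$. Moreover, it contains all axioms of $\PA$ and all induction axioms of $\Lang_\Lambda$. The definition of $\Lambda$ may have parameters.
\end{fact}

\begin{proof}
Call a formula \emph{valid} if every sentence obtained by substituting numerals for its free variables is in $V$. The logical axioms are valid by (2)--(6), where regularity takes care of instantiation and equality. The rules preserve validity. By induction, every line of a proof from valid premises is valid.

For a formula $\phi(v,\bar w)$ and numerals $\bar a$, induction applied to $V(\phi(\num{x},\bar a))$ shows that the induction formula for $\phi$ is valid. Its universal closure follows from it by generalisation and is therefore in $V$. The other axioms of $\PA$ are standard sentences, for which $V$ satisfies Tarski's biconditionals.
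\end{proof}

\begin{lemma}[Limit levels] \label{lem_limit}
For a limit ordinal $\lambda$, the theory $\RT^-(\Lambda_\lambda)$ proves:
\begin{enumerate}
\item full induction for $T'_\beta$, for all $\beta\prec\lambda$;
\item $\Delta_0$-induction for $T$;
\item that $T$ is closed under first-order consequence;
\item that all axioms of $\RT_{<\lambda}$ are true.
\end{enumerate}
\end{lemma}

\begin{proof}
The order $\Lambda_\lambda$ has no largest element. By arithmetical induction, there are increasing sequences of every length above every $\beta\prec\lambda$. So Lemma \ref{lem_ind} gives (1).

For the same reason, every coded set of formulae of $\Lang_{<\lambda}$ is contained in some $\Lang_{<\beta}$ with $\beta\prec\lambda$. In particular, on each interval $[0,b]$ the predicate $T$ agrees with some $T'_\beta$. An instance of $\Delta_0$-induction, with fixed parameters and up to a fixed number, consults $T$ only on such an interval. Hence (2) follows from (1).

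For (3), take a proof from true premises and choose $\beta\prec\lambda$ such that the proof is written in $\Lang_{<\beta}$. By (1) and Fact \ref{fact_restr}, we can apply Fact \ref{fact_sound} to $T'_\beta$. The conclusion of the proof is therefore true.

The same argument shows that the axioms of $\PA$ and the induction axioms of $\Lang_{<\lambda}$ are true. Every other axiom of $\RT_{<\lambda}$ has the form $\Phi[T_\beta](\num{\beta})$ or $\Psi[T_\beta,T_\gamma](\num{\gamma})$, where $\gamma\prec\beta\prec\lambda$ and the standard formulae $\Phi,\Psi$ are those of Definition \ref{def_rt}. By Lemma \ref{lem_comm}, the truth of these axioms is equivalent to items (2) and (3) of Fact \ref{fact_restr}.
\end{proof}

\begin{lemma}[Lower bound] \label{lem_lower}
For a limit ordinal $\lambda$, the theory $\RT^-_{\leq\lambda}$ contains $R^\omega_\lambda$, and the theory $\RT_{\leq\lambda}$ proves $\Con(R^\omega_\lambda)$.
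\end{lemma}

\begin{proof}
Let $G(n)$ say that all theorems of $R^n_\lambda$ are true. By Lemma \ref{lem_limit}, $\RT^-_{\leq\lambda}$ proves $G(0)$. It also proves $\forall n\,(G(n)\rightarrow G(n+1))$. To see this, consider a reflection axiom of $R^{n+1}_\lambda$ for a formula $\phi$. Its antecedent is a fixed arithmetical formula applied to $x$, $y$ and the numerals of $n$ and $\phi$. By the compositional axioms and Lemma \ref{lem_comm}, the axiom is true if and only if
\begin{displaymath}
\forall x,y\ \Bigl(\Prov_{R^n_\lambda}\bigl(\phi(\num{x},\num{y})\bigr)\rightarrow T\bigl(\phi(\num{x},\num{y})\bigr)\Bigr).
\end{displaymath}
This follows from $G(n)$. Items (3) and (4) of Lemma \ref{lem_limit} now give $G(n+1)$.

So $\RT^-_{\leq\lambda}$ proves $G(n)$ for each standard $n$. By Lemma \ref{lem_comm} it proves every axiom of $R^\omega_\lambda$. In $\RT_{\leq\lambda}$ induction gives $\forall n\,G(n)$. Then all axioms of $R^\omega_\lambda$ are true, and by Lemma \ref{lem_limit}(3) they do not imply $0=S0$.
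\end{proof}

For the matching upper bound we adapt to hierarchies the method of iterated $\omega$-rules that Kotlarski \cite{kotlarski} used for a single predicate. Fix a limit ordinal $\lambda$ and write $R^n$ for $R^n_\lambda$. For each standard $n$ define an arithmetical predicate of $\Lang_{<\lambda}$-sentences:
\begin{align*}
\Prov^0(\phi) &:= \Prov_{R^0}(\phi),\\
\Prov^{n+1}(\phi) &:= \exists\psi(v)\ \Bigl(\forall x\ \Prov^n\bigl(\psi(\num{x})\bigr)\wedge\Prov^0\bigl(\forall v\,\psi(v)\rightarrow\phi\bigr)\Bigr).
\end{align*}

\begin{lemma} \label{lem_omega}
For each $n$, $\PA$ proves the following for all sentences $\phi,\eta$ and all formulae $\xi(x)$ of $\Lang_{<\lambda}$.
\begin{enumerate}
\item $\Prov^n(\phi)\rightarrow\Prov^{n+1}(\phi)$.
\item $\Prov^n(\phi)\wedge\Prov^0(\phi\rightarrow\eta)\rightarrow\Prov^n(\eta)$.
\item $\Prov^n(\phi)\wedge\Prov^n(\eta)\rightarrow\Prov^n(\phi\wedge\eta)$.
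\item $R^{n+1}$ proves $\forall x\,\bigl(\Prov^n(\xi(\num{x}))\rightarrow\xi(x)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\psi=\phi$. Items (2) and (3) are clear for $n=0$. For $n+1$, item (2) is witnessed by the same $\psi$. For (3), rename the free variables of the two witnesses so that they agree, take their conjunction, and use (3) for $n$.

We prove (4) by external induction. For $n=0$ the sentence is an instance of reflection, available in $R^1$. Assume (4) for $n$. Let $A(y)$ be the arithmetical formula saying that $y$ is a formula $\psi(v)$ with $\forall z\,\Prov^n(\psi(\num{z}))$. Then $\PA$ proves
\begin{equation} \label{eq_dagger}
\forall\phi\ \Bigl(\Prov^{n+1}(\phi)\rightarrow\exists y\,\bigl(A(y)\wedge\Prov_{R^{n+1}}(A(\num{y})\rightarrow\phi)\bigr)\Bigr). \tag{$\dagger$}
\end{equation}
Indeed, let $y=\psi(v)$ witness $\Prov^{n+1}(\phi)$. By the induction hypothesis $R^{n+1}$ proves $A(\num{y})\rightarrow\forall v\,\psi(v)$, and its subtheory $R^0$ proves $\forall v\,\psi(v)\rightarrow\phi$.

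Given $\xi(x)$, we now argue in $R^{n+2}$. Assume $\Prov^{n+1}(\xi(\num{x}))$. By \eqref{eq_dagger} there is $y$ such that $A(y)$ holds and $R^{n+1}$ proves $A(\num{y})\rightarrow\xi(\num{x})$. Reflection for the formula $A(y)\rightarrow\xi(x)$ yields $\xi(x)$. This derivation consists of a fixed proof of \eqref{eq_dagger}, one reflection axiom and routine facts about substitution. It is obtained from $\xi$ primitive recursively, so $\PA$ proves that it exists for every $\xi$.
\end{proof}

\begin{lemma}[Upper bound] \label{lem_upper}
Every $\Lang_{<\lambda}$-sentence provable in $\RT^-_{\leq\lambda}$ is provable in $R^\omega_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $R^\omega_\lambda\nvdash\sigma$. Let $M$ be the arithmetical reduct of a countable recursively saturated model of $R^\omega_\lambda+\neg\sigma$. Call a sentence $\theta\in\Sent_{<\lambda}(M)$ \emph{safe} if $M\models\neg\Prov^n(\neg\theta)$ for every standard $n$. By Lemma \ref{lem_omega}(4) and the soundness of $\PA$, the theory $R^\omega_\lambda$ proves $\Prov^n(\sigma)\rightarrow\sigma$ for each $n$. Together with Lemma \ref{lem_omega}(2), this shows that $\neg\sigma$ is safe.

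Safe sentences have two extension properties. First, if $\theta$ is safe and $\phi$ is any sentence, then $\theta\wedge\phi$ or $\theta\wedge\neg\phi$ is safe. This follows from items (1)--(3) of Lemma \ref{lem_omega}.

Second, if $\theta\wedge\exists v\,\psi(v)$ is safe, then $\theta\wedge\psi(\num{a})$ is safe for some $a\in M$. For consider the recursive type
\begin{displaymath}
\bigl\{\neg\Prov^n\bigl(\neg(\theta\wedge\psi(\num{x}))\bigr) \mid n\in\omega\bigr\}.
\end{displaymath}
If it were not finitely satisfiable, then by Lemma \ref{lem_omega}(1) there would be a single $n$ with $M\models\forall x\,\Prov^n(\neg(\theta\wedge\psi(\num{x})))$. This gives $\Prov^{n+1}(\neg(\theta\wedge\exists v\,\psi(v)))$, a contradiction. So the type is realised in $M$.

Enumerate $\Sent_{<\lambda}(M)$ externally as $\phi_0,\phi_1,\ldots$ and build safe sentences $\theta_k$, starting with $\theta_0=\neg\sigma$. Let $\theta_{k+1}$ be a safe one among $\theta_k\wedge\phi_k$ and $\theta_k\wedge\neg\phi_k$. If the first is chosen and $\phi_k=\exists v\,\psi(v)$, replace it with a safe sentence $\theta_k\wedge\psi(\num{a})$. Put
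\begin{displaymath}
T=\{\phi\in\Sent_{<\lambda}(M) \mid M\models\Prov^0(\theta_k\rightarrow\phi)\text{ for some }k\in\omega\}.
\end{displaymath}
The set $T$ contains exactly one of $\phi,\neg\phi$ for each $\phi$. It contains the $\Prov^0$-consequences of any standard finite set of its members. With each existential sentence it contains a numeral instance. This gives axioms (1), (3), (4) and (5).

For the remaining axioms we use the following standard facts, each provable in $\PA$.
\begin{itemize}
\item $R^0$ proves $t=\num{t^\circ}$ for every closed term $t$, and refutes equations between distinct numerals.
\item If $\beta\prec\lambda$ and $\phi$ is a sentence of $\Lang_{<\beta}$, then $R^0$ proves $T_\beta(\num{\phi})\equiv\phi$. The proofs of the uniform biconditionals are built by recursion on formulae, with the link axioms used for atomic formulae $T_\gamma(u)$.
\item If $\beta\prec\lambda$ and $x$ is not a sentence of $\Lang_{<\beta}$, then $R^0$ proves $\neg T_\beta(\num{x})$.
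\end{itemize}
The first fact and the logic of equality give axioms (2) and (6). All three together give (7). Thus $(M,T)\models\RT^-(\Lambda_\lambda)$. Since $\neg\sigma\in T$, Lemma \ref{lem_comm} shows that $\sigma$ fails in the corresponding model of $\RT^-_{\leq\lambda}$.
\end{proof}

It remains to see that a successor level adds nothing. This is a version of the Enayat--Visser construction \cite{enayatvisser} in which a given truth predicate has to be extended. The proof is in the appendix.

\begin{lemma}[Successor levels] \label{lem_succ}
Let $M$ be a countable model of $\IS_1$.
\begin{enumerate}
\item Some elementary extension of $M$ carries a set satisfying $\Tar(\emptyset)$.
\item Let $\Lambda$ be a primitive recursive linear order in $M$, possibly defined with parameters, with largest element $\mu$. Suppose that $A\subseteq M$ satisfies $\Tar(\Lambda_\mu)$. Then there are $(N,B)\succeq(M,A)$ and $U\subseteq N$ such that $U$ satisfies $\Tar(\Lambda)$ and $B=U\cap\Sent_{<\mu}(N)$.
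\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Lemma \ref{lem_succ} and Fact \ref{fact_restr}, $\RT^-_{\leq0}$ is conservative over $\PA$, and $\RT^-_{\leq\beta+1}$ is conservative over $\RT^-_{\leq\beta}$ for every $\beta$. This gives (1).

For (2), consider an induction axiom of $\Lang_{<\alpha}$. Since $\alpha$ is a limit of limit ordinals, there are $\beta<\lambda<\alpha$, with $\lambda$ a limit, such that all truth predicates in the axiom have index at most $\beta$. In $\RT^-_{\leq\lambda}$ they are all definable from $T'_\beta$. The axiom is therefore provable by Lemma \ref{lem_limit}(1).

In case (3), finitely many applications of the successor step show that $\RT^-_{<\alpha}$ is conservative over $\RT^-_{\leq\lambda}$. By Lemmata \ref{lem_lower} and \ref{lem_upper}, its $\Lang_{<\lambda}$-theorems are those of $R^\omega_\lambda$. By G\"odel's second theorem, $\Con(\RT_{<\lambda})$ is provable in $R^\omega_\lambda$ but not in $\RT_{<\lambda}$. Likewise $\Con(R^\omega_\lambda)$ is provable in $\RT_{<\alpha}$, by Lemma \ref{lem_lower}, but not in $R^\omega_\lambda$.

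Finally, for $\alpha>\omega$ the theory $\RT^-_{<\alpha}$ contains $R^1_\omega$, and so it proves $\Con(\PA)$.
\end{proof}

Since $\RT_{<1}$ proves $\Con(\PA)$, the theorem shows that full induction is provable in $\RT^-_{<\alpha}$ only in case (2). Combining it with Theorem \ref{th_yardstick} gives the following.

\begin{corollary}
The theory $\RT^-_{\leq\omega}$ is arithmetically strictly stronger than \textnormal{FS} with full induction. The theory $\RT^-_{<\varepsilon_0}$ has the same arithmetical consequences as \textnormal{KF} with full induction. The theory $\RT^-_{<\Gamma_0}$ has the same arithmetical consequences as ramified analysis below $\Gamma_0$.
\end{corollary}

\section{A variation of the main result}

Theorem \ref{th_main} leaves room between hierarchies of standard finite length and hierarchies of length $\omega$. A model of $\PA$ also has orders which it regards as finite but whose length is nonstandard. By Lemma \ref{lem_ind}, a hierarchy along such an order already yields induction up to a nonstandard number. We show that this has no arithmetical consequences, however long the order is. This locates the dividing line for all definable linear orders. An order is called \df{finite} if its field is bounded.

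\begin{theorem} \label{th_orders}
For every order $\Lambda$, the theory $\RT^-(\Lambda)$ is conservative over $\PA$ if and only if $\PA$ proves that $\Lambda$ is finite.
\end{theorem}

\begin{example}
Let $\Lambda$ consist of those $x$ such that no number up to $x$ codes a proof of a contradiction in $\PA$, with the usual ordering. Then $\RT^-(\Lambda)$ is not conservative. Now let $\Lambda'$ be equal to $\Lambda$ if $\PA$ is inconsistent, and empty otherwise. Then $\RT^-(\Lambda')$ is conservative, although $\Lambda'$ has nonstandard length in every model of $\PA+\neg\Con(\PA)$.
\end{example}

A coded sequence $y$ without repetitions determines a finite order, in which the entries are ordered by their positions. We write $\Tar(y)$ for the axioms of Definition \ref{def_tar} for this order. This is a single formula with the free variable $y$. Iterating Lemma \ref{lem_succ} externally would handle only standard lengths, so we iterate it inside $\PA$. The next lemma is also proved in the appendix.

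\begin{lemma} \label{lem_formal}
For each $n\geq1$, $\PA$ proves the following. If $\sigma$ is an arithmetical sentence consistent with $\IS_n$, and $y$ is a sequence without repetitions, then $\IS_n+\sigma+\Tar(\num{y})$ is consistent.
\end{lemma}

\begin{lemma} \label{lem_finite}
Let $M\models\PA$ and let $y\in M$ be a sequence without repetitions. Then the complete arithmetical theory of $(M,y)$ is consistent with $\Tar(y)$.
\end{lemma}

\begin{proof}
Otherwise there is an arithmetical formula $\theta$ with $M\models\theta(y)$ such that $\forall y\,(\Tar(y)\rightarrow\neg\theta(y))$ is logically valid. Since $\PA$ proves uniform reflection for $\IS_1$ \cite{kreisellevy}, $M$ believes that $\IS_1+\theta(\num{y})$ is consistent. By Lemma \ref{lem_formal}, it believes that $\IS_1+\theta(\num{y})+\Tar(\num{y})$ is consistent. But instantiating the standard proof of the displayed validity at $\num{y}$ gives a refutation of this theory in $M$.
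\end{proof}

\begin{proof}[Proof of Theorem \ref{th_orders}]
Suppose that $\PA$ proves that $\Lambda$ is finite, and let $M\models\PA$. Some $y\in M$ lists $\Lambda$ in increasing order. By Lemma \ref{lem_finite}, some model elementarily equivalent to $(M,y)$ expands to a model of $\Tar(y)$. In it $y$ still lists $\Lambda$, so the expansion satisfies $\RT^-(\Lambda)$. Conservativeness follows.

Conversely, let $I$ be the sentence saying that $\Lambda$ is not finite, and suppose that $\PA+I$ is consistent. Work in $\RT^-(\Lambda)+I$. Let $V$ be the restriction of $T$ to arithmetical sentences. It satisfies $\Tar(\emptyset)$, and it is also the restriction of $T'_\beta$ to arithmetical sentences, for any $\beta\in\Lambda$. Given $c$, choose an increasing sequence of $c+2$ levels and let $\beta$ be its first entry. Lemma \ref{lem_ind} then gives induction up to $c$ for any given formula built from $V$. As $c$ was arbitrary, $V$ is fully inductive.

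By Tarski's biconditional for $I$ we have $V(I)$. Fact \ref{fact_sound} now yields $\Con(\PA+I)$. So $\RT^-(\Lambda)$ proves $I\rightarrow\Con(\PA+I)$. By G\"odel's second theorem, $\PA$ does not.
\end{proof}

Countable recursively saturated models are resplendent \cite[Chapter 15]{kaye}. Lemma \ref{lem_finite} therefore strengthens the theorem of Kotlarski, Krajewski and Lachlan as follows.

\begin{corollary}
Let $M$ be a countable recursively saturated model of $\PA$ and let $c\in M$. Then $M$ carries a hierarchy of length $c$, that is, a set satisfying $\Tar(\langle0,\ldots,c-1\rangle)$.
\end{corollary}

\begin{remark} \label{rem_weak}
The second half of the proof of Theorem \ref{th_orders} works for the weaker axioms described in Remark \ref{rem_variants}. Define $T'_\beta(x)$ directly as $\Sent_{<\beta}(x)\wedge T(x)$. In $\Phi[T_\beta]$, replace $P(u)$ with the guarded formula $\Sent_{<\num{\beta}}(u)\wedge T_\beta(u)$. Lemma \ref{lem_comm} is stated for arbitrary closed terms, so its proof goes through with either form of the quantifier axiom, and it does not use regularity. Lemmata \ref{lem_yablo} and \ref{lem_ind} follow as before. Hence $V$ is fully inductive, and its regularity can then be proved by induction on formulae. The rest is unchanged. In particular, the textbook theory $\RT_{\leq\omega}$ proves $\Con(\PA)$ even when induction is restricted to arithmetical formulae.
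\end{remark}

\section{Appendix}

Here we supply the two proofs that were postponed. The chain construction is due to Enayat and Visser \cite{enayatvisser}. Formalised conservativeness proofs for $\CT^-$ can be found in \cite{enayatvisser}, \cite{leigh} and \cite{elw}. We give the details because we need to extend a given predicate, and to do so uniformly in the number of levels.

\begin{proof}[Proof of Lemma \ref{lem_succ}]
We treat both parts at once. In part (2), call a formula \emph{old} if it does not contain $T_\mu$. In part (1), let $\Lambda$ and $A$ be empty and call no formula old.

The \emph{shape} of a formula is obtained by erasing all terms from its atomic subformulae. Substitution of terms does not change the shape. The shape of a formula determines whether the formula is old. It also determines the shapes of its immediate subformulae, and these are smaller numbers.

For a shape $r$, let $\Comp(r)$ be the statement that a predicate $U$ satisfies the relevant one of axioms (2)--(5), (7) for all sentences of shape $r$. We make one exception: for the atomic shape $T_\mu$, the statement $\Comp(r)$ is $\forall t\,(U(T_\mu(t))\equiv A(t^\circ))$.

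We build an elementary chain of countable structures $(M_k,A_k)$, starting from $(M,A)$, together with sets $U_k\subseteq M_k$. With $M_{-1}=\emptyset$, the requirements are:
\begin{enumerate}
\item[(a)] $U_k$ is a regular set of $\Lang_\Lambda$-sentences of $M_k$ whose old members are exactly the members of $A_k$;
\item[(b)] $(M_k,A_k,U_k)\models\Comp(r)$ for every shape $r\in M_{k-1}$;
\item[(c)] if the shape of a sentence $\phi\in M_k$ lies in $M_{k-1}$, then $\phi\in U_{k+1}$ if and only if $\phi\in U_k$.
\end{enumerate}
Put $U_0=A$. Given stage $k$, let $\Gamma_k$ be the theory consisting of:
\begin{itemize}
\item the elementary diagram of $(M_k,A_k)$;
\item the sentence expressing (a) for a new predicate $U$;
\item the sentences $\Comp(r)$ for all shapes $r\in M_k$;
\item the sentences $U(\phi)$ or $\neg U(\phi)$ prescribed by (c).
\end{itemize}
Any countable model of $\Gamma_k$ can serve as stage $k+1$.

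To see that $\Gamma_k$ is consistent, take a finite part of it. Let $r_1<\cdots<r_m$ be the shapes that are not old, do not lie in $M_{k-1}$, and occur in its axioms $\Comp(r)$. Start with $U_k$. For $i=1,\ldots,m$ in turn, redefine the predicate on the sentences of shape $r_i$ as $\Comp(r_i)$ dictates. This clause refers only to $A_k$ and to sentences of smaller shapes, so later steps do not spoil it.

Each step preserves regularity. Indeed, the new truth value of $\phi(\bar s)$ depends only on the values of $\bar s$, either directly or through the regularity of the predicate on the immediate subformulae and their instances. No old sentence is affected, so (a) holds. Together with $\Tar(\Lambda_\mu)$ for $A_k$, condition (a) implies $\Comp(r)$ for all old $r$. No sentence with shape in $M_{k-1}$ is affected either, and $M_{k-1}$ is closed under immediate subshapes. Hence the sentences prescribed by (c) hold, and $\Comp(r)$ remains true for $r\in M_{k-1}$. The finite part of $\Gamma_k$ is thus satisfied in $(M_k,A_k)$ by a predicate definable in $(M_k,A_k,U_k)$.

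Let $(N,B)$ be the union of the chain, and let $U$ consist of the sentences that belong to $U_k$ for all large $k$. By (c), $U$ agrees with $U_k$ on all sentences of $M_k$ whose shape lies in $M_{k-1}$. By (a), the old members of $U$ are exactly the members of $B$.

Apart from the left-to-right direction of (5), each instance of an axiom of $\Tar(\Lambda)$ involves only finitely many sentences. It holds for all large $U_k$ by (a) and (b), and so it holds for $U$. For the remaining direction, let $\exists v\,\psi(v)\in U\cap M_{k-1}$. By (b), there is $x\in M_k$ with $\psi(\num{x})\in U_k$. The shape of this sentence lies in $M_{k-1}$, so it belongs to $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_formal}]
The claim is arithmetical and $\ACA_0$ is conservative over $\PA$, so we may argue in $\ACA_0$. We use three results from \cite{simpson}, all available in that theory.
\begin{itemize}
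\item There is a countable coded $\omega$-model $W$ of $\WKL_0$ (Section VIII.2).
\item By weak K\"onig's lemma, every consistent countable theory has a countable model given together with its elementary diagram (Section IV.3).
\item A theory is consistent if it has a \emph{weak model}, that is, a structure with a Tarskian truth assignment for the instances of subformulae of its axioms (Section II.8).
\end{itemize}

Fix $\sigma$ and $y$, and let $y_j$ be the initial segment of $y$ of length $j$. We show by arithmetical induction on $j$ that $\IS_n+\sigma+\Tar(\num{y_j})$ is consistent. For $j=0$ start with a model of $\IS_n+\sigma$ and use part (1) of Lemma \ref{lem_succ}. For $j+1$ start with a model of the theory for $j$ and use part (2). In both cases the initial model can be found in $W$, with its diagram. We check that the construction can be carried out.

Suppose that $W$ contains the stages up to $k$, with their elementary diagrams and the embeddings between them. Every finite part of $\Gamma_k$ is satisfied by a predicate defined by a formula over $(M_k,A_k,U_k)$. The verification above is an induction on the number $m$ of redefinitions, and it is arithmetical in the diagram. Hence $\Gamma_k$ is consistent. It is recursively enumerable in sets from $W$, so by Craig's trick it is equivalent to a theory in $W$. Therefore $W$ contains a suitable stage $k+1$, and we choose the one with the least index. This is a recursion on numbers which is arithmetical in $W$, so the whole chain exists.

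The direct limit $N$, its arithmetical elementary diagram and the set $U$ are arithmetical in the chain. The diagram evaluates $\sigma$, the axioms of $\IS_n$ and all their subformulae. The remaining axiom is one fixed formula with a parameter, so the instances of its subformulae can be evaluated by arithmetical comprehension. We obtain a weak model of the required theory, which is therefore consistent.
\end{proof}

\end{document}
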